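\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\fvs}{\textnormal{\textsc{fvs}}}
\newcommand{\ex}{\textnormal{\textsc{ex}}}
\newcommand{\FVS}{\textnormal{\textsc{Feedback Vertex Set}}}
\newcommand{\G}{\mathcal G}
\newcommand{\bigO}{\mathcal O}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNPpoly}{\mathrm{coNP}/\mathrm{poly}}
\spnewtheorem{clm}{Claim}{\itshape}{\rmfamily}

\begin{document}
\title{Kernelization for Feedback Vertex Set via Induced Necklaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We ask for which graph families $\G$ the \FVS{} problem has a polynomial kernel in the size of a modulator to $\G$. For minor-closed families, Dekker and Jansen showed that the criterion is bounded elimination distance to a forest. Outside that setting their criterion fails, and we replace it by one that forbids induced \emph{necklaces}: paths that carry many disjoint cycles. Let $\G$ be hereditary, closed under disjoint union, and free of large constellations, which generalize complete bipartite graphs. Assuming $\NP\not\subseteq\coNPpoly$, we prove that a polynomial kernel exists if and only if $\G$ contains neither arbitrarily large cliques nor arbitrarily long necklaces. This yields complete dichotomies for all families closed under topological minors, and for all union-closed families that are closed under subgraphs, are closed under induced minors, or are hereditary and exclude a topological minor. We also show that the hypothesis on constellations cannot be dropped.
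\end{abstract}

\section{Introduction}\label{sec:intro}

Kernelization measures how far an instance of an NP-hard problem can be shrunk efficiently. A \emph{polynomial kernel} is a polynomial-time algorithm that turns an instance with parameter $k$ into an equivalent instance of size $k^{\bigO(1)}$. The smaller the parameter, the stronger this guarantee, so one would like to know exactly which parameters allow it.

We consider this question for \FVS, which asks whether a graph $G$ can be made acyclic by deleting at most $\ell$ vertices. We write $\fvs(G)$ for the least number of deletions needed. For a graph family $\G$, a \emph{$\G$-modulator} is a set $X\subseteq V(G)$ with $G-X\in\G$. As is customary, the modulator is given with the input and the parameter is $|X|$.

For \textsc{Vertex Cover}, Bougeret, Jansen and Sau~\cite{BJS} determined which minor-closed families $\G$ admit a polynomial kernel. For \FVS{}, kernels were first found for modulators to forests~\cite{Tho} and to graphs of bounded treedepth~\cite{JP}. Dekker and Jansen~\cite{DJ} then proved that, assuming $\NP\not\subseteq\coNPpoly$, a minor-closed family admits a polynomial kernel exactly when it has bounded elimination distance to a forest. Bougeret, Brandwein and Sau~\cite{BBS} extended this dichotomy to many other minor-hitting problems.

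All these dichotomies require $\G$ to be minor-closed, and this is a real restriction. Consider the graphs obtained from a tree by attaching a cycle to every leaf. Their elimination distance to a forest is unbounded, and their minor closure admits no polynomial kernel. However, the gadgets behind that lower bound appear only after edges are contracted. We therefore ask what governs kernelization when $\G$ is not closed under minors.

\paragraph{Our results}
A \emph{necklace} is a path together with disjoint cycles that each meet the path in a subpath. A \emph{constellation} is, roughly, a complete bipartite graph in which the vertices of one side have been replaced by paths. Definition~\ref{def:obstructions} makes both precise.

\begin{theorem}\label{thm:main}
Let $\G$ be a hereditary graph family that is closed under disjoint union and does not contain arbitrarily large constellations. Assuming $\NP\not\subseteq\coNPpoly$, \FVS{} has a polynomial kernel in the size of a $\G$-modulator if and only if $\G$ contains neither arbitrarily large cliques nor arbitrarily long necklaces.
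\end{theorem}

For the usual closure properties between hereditary and minor-closed, no assumption on constellations is needed.

\begin{corollary}\label{cor:main}
The equivalence of Theorem~\ref{thm:main} holds for every family $\G$ that is
\begin{enumerate}
\item closed under topological minors; or
\item closed under subgraphs and disjoint union; or
\item closed under induced minors and disjoint union; or
\item hereditary, closed under disjoint union, and excludes a fixed graph as a topological minor (for instance, $\G$ is planar or has bounded degree or bounded treewidth).
\end{enumerate}
\end{corollary}

A minor-closed family contains arbitrarily long necklaces exactly when its elimination distance to a forest is unbounded (see~\cite[Section 4]{DJ}). So the first item contains the theorem of Dekker and Jansen. It also gives a kernel for the trees with attached cycles above, in which no path meets three cycles. Theorem~\ref{thm:main} further covers chains of diamonds (Section~\ref{sec:example}), which have long necklaces as subgraphs but not as induced subgraphs.

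The earlier kernels~\cite{JP,DJ,BBS} proceed by induction on the elimination distance, which is not available here. Our kernel instead deletes irrelevant edges between $X$ and $G-X$. Its correctness rests on the following lemma. A \emph{load} $B$ places colored tokens on the vertices of a graph $H$, and the \emph{excess} $\ex(H,B)$ is the extra cost of a feedback vertex set that must also separate tokens of different colors.

\begin{lemma}\label{lem:main}
For all $w,r,c$ there is a $b$ such that the following holds. Let $H$ be a graph of treewidth at most $w$ without an induced necklace of length $r$, let $B$ be a load on $H$, and let $0\le j\le c$. If $\ex(H,B)>j$, then $\ex(H,B')>j$ for some $B'\subseteq B$ with $|B'|\le b$.
\end{lemma}

The case where $j=0$, all colors are distinct and $H$ has bounded elimination distance to a forest is~\cite[Lemma 1]{DJ}.

It is natural to expect that excluding cliques, complete bipartite graphs and necklaces suffices for every hereditary family. We show that it does not.

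\begin{theorem}\label{thm:sharp}
There is a hereditary family $\G$, closed under disjoint union, that contains no $K_4$, no $K_{3,3}$ and no necklace of length $42$, and for which \FVS{} has no polynomial kernel in the size of a $\G$-modulator unless $\NP\subseteq\coNPpoly$.
\end{theorem}

Thus Theorem~\ref{thm:main} is false without its hypothesis on constellations. We do not obtain a dichotomy for all hereditary families.

\paragraph{Related work}
Hols, Kratsch and Pieterse~\cite{HKP} studied \textsc{Vertex Cover} beyond minor-closed families. They showed that bounded minimal blocking sets are necessary for a polynomial kernel but in general not sufficient. Ghazy, Greilhuber and Hartmann~\cite{GGH} derive lower bounds from blocking sets for minor-hitting problems, and restate the known minor-closed dichotomies in these terms. Our reduction follows these two papers; our main contribution is the upper bound. Testing small subsets of the modulator goes back to Jansen and Bodlaender~\cite{JB}, and our final step is protrusion replacement~\cite{meta}. Constellations come from the study of induced subgraphs of graphs of large treewidth~\cite{CHS}. The example for Theorem~\ref{thm:sharp} adapts the ruler pattern of Bonamy et al.~\cite{Bon}.

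\paragraph{Organization}
Section~\ref{sec:prelim} fixes terminology. Section~\ref{sec:upper} proves Lemma~\ref{lem:main} and gives the kernel. Section~\ref{sec:lower} contains the lower bounds and the proofs of the results stated above. Section~\ref{sec:discussion} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. We identify a vertex set $Z$ with the subgraph it induces. We write $N(Z)$ for the set of vertices outside $Z$ with a neighbor in $Z$, and $N[Z]=Z\cup N(Z)$. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them. A family is \emph{hereditary} if it is closed under induced subgraphs. Unless stated otherwise, a graph \emph{contains} another if it does so as an induced subgraph.

We use Ramsey's theorem, the Erd\H{o}s--Szekeres theorem and the sunflower lemma freely. A quantity is \emph{bounded} if it is at most a function of the constants fixed in the statement at hand. We say that there are \emph{many} objects if their number exceeds any prescribed bound once the quantity we started from is large enough. The $\bigO$-notation also hides the fixed constants.

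\begin{definition}\label{def:obstructions}
A \emph{necklace} of length $r$ is the union of a path $P$ and $r$ disjoint cycles, its \emph{beads}, such that each bead intersects $P$ in a nonempty subpath and has a vertex outside $P$.

A \emph{$t$-constellation} consists of $t$ pairwise nonadjacent vertices and $t$ pairwise anticomplete induced paths on further vertices, such that each of the $t$ vertices has a neighbor on each of the $t$ paths.
\end{definition}

The beads are the only cycles of a necklace, and $P$ is induced in it. The graph $K_{t,t}$ is a $t$-constellation.

\subsection{Loads and treewidth}

\begin{definition}
A \emph{load} on a graph $H$ is a finite set $B$ of \emph{tokens}, each with a position in $V(H)$ and a color. A set $Y\subseteq V(H)$ is \emph{$B$-feasible} if $H-Y$ is a forest in which no tree carries tokens of two different colors. The \emph{excess} $\ex(H,B)$ is the minimum size of a $B$-feasible set minus $\fvs(H)$. A load is \emph{rainbow} if all its colors are distinct. A \emph{blocking set} is a rainbow load with positive excess.
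\end{definition}

Two tokens of different colors on one vertex force its deletion. Hence blocking sets correspond to the pairs $(S,T)$ of~\cite{DJ} and to the extended blocking sets of~\cite{GGH}.

\begin{proposition}\label{prop:forest}
Let $F$ be a forest and $C\subseteq V(F)$. Disjoint subtrees of $F-C$ that each have at least two edges to $C$ have at most $2|C|$ such edges in total.
\end{proposition}
\begin{proof}
Suppose there are $q$ subtrees and $p$ such edges. Contracting the subtrees gives a forest, so $2q\le p\le |C|+q$. \qed
\end{proof}

The next facts are standard; see~\cite{book} for the first two and~\cite{ALS} for the third.

\begin{proposition}\label{prop:tw}
Let $w$ be fixed and let $H$ have treewidth at most $w$.
\begin{enumerate}
\item Given $A_0\subseteq V(H)$, one can compute in polynomial time a set $A\supseteq A_0$ of size $\bigO(|A_0|)$ and a partition of $V(H)\setminus A$ into $\bigO(|A_0|+1)$ pairwise anticomplete \emph{pieces}, each with at most $2w+2$ neighbors.
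\item For any set of marked vertices and any integer $q\ge1$, one can delete $q(w+1)$ or fewer vertices so that each remaining component has at most a $1/q$ fraction of the marked vertices.
\item A minimum vertex set with a fixed monadic second-order property can be found in polynomial time. In particular, a minimum $B$-feasible set can be found when $B$ is rainbow or has bounded size.
\end{enumerate}
\end{proposition}

We also use three known results on walls, where a wall may be subdivided. For all $k$ and $\Delta$, a graph contains a $k\times k$ wall or the line graph of one in each of the following cases: it has maximum degree at most $\Delta$ and sufficiently large treewidth~\cite[Corollary 1]{Kor}; it has no $K_\Delta$-minor and sufficiently large treewidth~\cite[Theorem 1.1]{AAKST}; or it has a sufficiently large grid as an induced minor (\cite{AAKST}; see the proof of~\cite[Corollary 1]{Kor}). Large walls and their line graphs contain long necklaces along their top row. This gives the following.

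\begin{proposition}\label{prop:walls}
Among graphs without a necklace of length $r$, those of bounded degree and those excluding a fixed clique minor have bounded treewidth. Moreover, the grids that occur as induced minors of graphs without a necklace of length $r$ have bounded size.
\end{proposition}

\section{Kernelization upper bounds}\label{sec:upper}

We first describe how a graph without long necklaces looks around a long induced path. This description is used twice: to bound the treewidth, and to prove Lemma~\ref{lem:main}. The kernel follows in Section~\ref{sec:kernel}.

\subsection{Additional preliminaries for Section~\ref{sec:upper}}

\begin{definition}
A \emph{strand} in a graph $H$ is a sequence $U_1,\dots,U_N$ of disjoint connected vertex sets, called \emph{units}. Each $U_t$ is partitioned into a nonempty clique $L_t$, its \emph{class}, and a set $K_t$, such that:
\begin{itemize}
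\item each $L_t\cup L_{t+1}$ is a clique, and every edge between different units lies in one of these cliques;
\item no vertex of $L_t$ has two neighbors in the same component of $K_t$.
\end{itemize}
The \emph{border} of the strand is $N(U_1\cup\dots\cup U_N)$.
\end{definition}

Let $I$ be an induced path. A \emph{detour} for $I$ is an induced necklace of length one whose path has the same ends as $I$. There are two basic ways to obtain one.
\begin{description}
\item[(D1)] A vertex $u\notin I$ has at least two neighbors on $I$, and these are not exactly three consecutive vertices. Let them be $x_1,\dots,x_q$ in order. If $q=2$, then $I$ and $u$ form a detour. Otherwise we may assume by symmetry that $x_2$ is not adjacent to $x_q$. Delete the vertices strictly between $x_2$ and $x_q$. What remains of $I$ forms a detour with $u$, whose path passes through $x_1,u,x_q$.
\item[(D2)] An induced path outside $I$ has at least two vertices, its ends have exactly one neighbor on $I$ each, and its inner vertices have none. Then it forms a detour with $I$.
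\end{description}

\begin{lemma}\label{lem:plain}
Let $I=p_1\cdots p_N$ be an induced path in a connected graph $J$ that has no detour for $I$. Then $V(J)$ can be partitioned into a strand with $p_t\in L_t$ for all $t$.
\end{lemma}
\begin{proof}
Let $L_1=\{p_1\}$ and $L_N=\{p_N\}$. For $1<t<N$, let $L_t$ consist of $p_t$ and all vertices outside $I$ whose neighbors on $I$ are exactly $p_{t-1},p_t,p_{t+1}$.

Distinct vertices $x\in L_s$ and $y\in L_t$ are adjacent if and only if $|s-t|\le1$. This is clear if one of them is on $I$. Otherwise replace $p_s$ by $x$ in $I$. If the assertion failed, $y$ would have two or four neighbors on the new induced path, contrary to (D1). Hence every \emph{transversal}, consisting of one vertex from each class, is an induced path from $p_1$ to $p_N$.

Let $u$ belong to no class. By (D1) it has at most one neighbor on $I$, and on no transversal does it have exactly two. Changing one vertex of a transversal changes this number by at most one. So $u$ has at most one neighbor on every transversal.

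Let $K$ be a component of $J$ minus the classes. If $K$ had two edges to one transversal, a shortest path in $K$ between two vertices with neighbors on it would contradict (D2). Thus $K$ has neighbors in exactly one class $L_t$, and no vertex of $L_t$ has two neighbors in $K$. We put $K$ into $K_t$. \qed
\end{proof}

\begin{lemma}\label{lem:strand}
For all $w,r,m$ there is an $M$ such that the following holds. Let $H$ have treewidth at most $w$ and no necklace of length $r$, and let $P$ be an induced path with at least $M$ marked vertices. Then $H$ has a strand whose border has size at most $4w+4$ and in which $m$ classes contain a marked vertex.
\end{lemma}
\begin{proof}
Let $R$ be large in terms of $w$ and $r$. By Proposition~\ref{prop:tw}, there is a set $A$ of size $\bigO(R)$ such that each component of $H-A$ has at most $2w+2$ neighbors and at most a $1/(2R)$ fraction of the marks. The graph $P-A$ has at most $|A|+1$ components. For large $M$, at least half of the marks lie on components of $P-A$ with at least $m$ marks. So there are $R$ components $Z_j$ of $H-A$ that each contain a subpath $J_j$ of $P$ with $m$ marks.

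Keep many indices such that the sets $N(Z_j)$ form a sunflower with core $C_0$, and all $J_j$ lie in one component $P_0$ of $P-C_0$. The sets $T_j=P_0\cap N[Z_j]$ are then disjoint. Each consists of at most $2w+2$ maximal subpaths of $P_0$, since each such subpath contains a vertex of $N(Z_j)$.

Define the \emph{hull} of a subset of a path as the shortest subpath containing it. We claim that there are a subpath $P_1$ of $P_0$ and $2r$ indices $j$ with $J_j\subseteq P_1$ for which the hulls $I_j$ of the sets $T_j\cap P_1$ are disjoint. We use induction on the maximum number of subpaths forming a set $T_j$; if this number is one, take $P_1=P_0$. If no $2r$ hulls are disjoint, then many hulls share a vertex $z$. Discard the at most one index with $z\in T_j$. Each remaining $T_j$ meets both sides of $z$. Restrict to a side that contains $J_j$ for half of these indices. This lowers the number of subpaths, and the claim follows.

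Keep $r$ indices whose hulls $I_j$ are pairwise anticomplete. The set $Z_j\setminus I_j$ is anticomplete to $P_1\setminus I_j$ and to every other $Z_{j'}$. If each graph $H[Z_j\cup I_j]$ had a detour for $I_j$, substituting these detours into $P_1$ would give a necklace of length $r$. So Lemma~\ref{lem:plain} applies to one of these graphs. Keep the units whose classes meet $J_j$. They lie in $Z_j$, so their border in $H$ is contained in the union of $N(Z_j)$ and two classes. A class is a clique and therefore has at most $w+1$ vertices. \qed
\end{proof}

\begin{lemma}\label{lem:tw}
For all $t$ and $r$, the graphs with no $K_t$, no $t$-constellation and no necklace of length $r$ have bounded treewidth.
\end{lemma}
\begin{proof}
Let $H$ be such a graph. Put $\lambda=2^{t+3}$ and $d=4^t+t$.

\begin{clm}\label{clm:hubs}
For each induced path $P$, boundedly many vertices outside $P$ have at least $\lambda$ neighbors on $P$.
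\end{clm}
Otherwise there is a large independent set $Q$ of such vertices. We build a constellation in $t$ rounds, shrinking $Q$ as we go. After $i$ rounds we have pairwise anticomplete subpaths $P_1,\dots,P_i,P'$ of $P$. Each vertex of $Q$ has a neighbor on each of $P_1,\dots,P_i$ and at least $2^{t+3-i}-4$ neighbors on $P'$.

For $i<t$, consider the hulls of these neighborhoods on $P'$. No $2r$ of them are disjoint, since (D1) would then give a necklace of length $r$. So many share a vertex $z$. By symmetry, many of the corresponding vertices have at least half of their neighbors on $P'$ at or after $z$. Keep these vertices, let $P_{i+1}$ be the part of $P'$ up to and including $z$, and let the new $P'$ start two steps after $z$. After $t$ rounds we have a $t$-constellation, which proves the claim.

Call a collection of disjoint induced paths \emph{light} if no vertex of one has $\lambda$ or more neighbors on another.

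\begin{clm}\label{clm:light}
For each light collection of $d$ paths, boundedly many vertices outside the paths have between $1$ and $\lambda-1$ neighbors on each of them.
\end{clm}
Otherwise there is a large independent set $Q$ of such vertices whose neighborhoods on the paths form a sunflower. As $H$ has no $K_t$ and no $K_{t,t}$, the core has fewer than $4^t$ vertices. Let $P_0,\dots,P_t$ be paths that avoid the core. Together with $Q$ they induce a graph $\Gamma$ of bounded degree, which has bounded treewidth by Proposition~\ref{prop:walls}.

Mark one neighbor on $P_0$ of each vertex of $Q$; these marks are distinct. Lemma~\ref{lem:strand} gives a strand in $\Gamma$ with a border $C$ of bounded size and with many classes containing a mark. Only boundedly many vertices of $Q$ lie in $N[C]$, and each $P_a-C$ has boundedly many components. So there are $q,q'\in Q\setminus N[C]$ whose marks lie in classes at distance at least four, and which have neighbors in a common component of $P_a-C$ for each $a\in\{1,\dots,t\}$. This gives $t$ internally disjoint paths from $q$ to $q'$ that avoid $C$ and hence stay in the strand. Some unit lies strictly between those of $q$ and $q'$, and all $t$ paths meet its class. So $H$ contains $K_t$, a contradiction.

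\begin{clm}\label{clm:touch}
A collection of disjoint induced paths, every two of which are joined by an edge, has bounded size.
\end{clm}
Suppose there are $N$ such paths. By Claim~\ref{clm:hubs}, only $\bigO(N)$ pairs of them are not light. By Claim~\ref{clm:light}, there are $\bigO(N^d)$ ways to pick $d$ light paths and a further path with a vertex that has between $1$ and $\lambda-1$ neighbors on each of the $d$ paths. For fixed $n$ and large $N$, a random choice of $n$ paths avoids both configurations with positive probability. The chosen paths induce a graph of maximum degree at most $d\lambda$ with a $K_n$-minor. For large $n$ this contradicts Proposition~\ref{prop:walls}.

\smallskip
Now suppose that $H$ has large treewidth. By Proposition~\ref{prop:walls} it has a large clique minor, with branch sets $D_1,D_2,\dots$. Pick $x_a\in D_a$, and let $P_{ab}$ be an induced path from $x_a$ to $x_b$ within $D_a\cup D_b$. Four ordered indices can be split into two pairs in three ways. Color each quadruple by the set of splittings whose two paths are joined by an edge, and pass to a large homogeneous set of indices. For each splitting there are many disjoint pairs of indices, every two of which are arranged in that way. So by Claim~\ref{clm:touch} the common color is empty. That is, paths $P_{ab}$ with disjoint index pairs are anticomplete.

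Label the vertices of a large grid, with every edge subdivided twice, by these indices. For an original grid vertex $v$, let $T_v$ be the union of the paths $P_{va}$ over its neighbors $a$. For a subdivided edge $u,a,b,v$, choose a subpath of $P_{ab}$ outside $T_u\cup T_v$ that joins a neighbor of $T_u$ to a neighbor of $T_v$. These sets show that the grid is an induced minor of $H$, contradicting Proposition~\ref{prop:walls}. \qed
\end{proof}

\subsection{Proof of main lemma}

We now prove Lemma~\ref{lem:main}. In a minimal load, omitting any one token allows a cheap solution. If the load is large, we can splice two of these solutions along a strand and obtain a cheap solution for the whole load.

\begin{proof}[of Lemma~\ref{lem:main}]
We may assume that $B$ is inclusion-minimal with $\ex(H,B)>j$. Then no vertex carries more than two tokens. Suppose that $|B|$ is large. We will construct a $B$-feasible set of size at most $\fvs(H)+j$, which is a contradiction.

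Give the vertices weights close to $1$ such that distinct sets have distinct weights and smaller sets are lighter. For $e\in B$, let $Y_e$ be the lightest $(B-e)$-feasible set. By minimality, $|Y_e|\le\fvs(H)+j$.

\begin{clm}\label{clm:chain}
For a large $m$, there are sets $\emptyset=A_0\subset A_1\subset\dots\subset A_m$ with $|N(A_i)|\le w+1$, tokens $e_i$ on $A_i\setminus A_{i-1}$, and a further token $e^*$, such that $Y_{e_i}$ and $Y^*=Y_{e^*}$ agree on $N[A_{i-1}]$ for every $i$.
\end{clm}
Take a nice tree decomposition of width $w$ with empty root and leaf bags. Associate with each node the set of vertices forgotten in its subtree. Descend from the root, always to a child whose set carries the most tokens. Read upwards, each step raises the number of tokens from $x$ to at most $2x+2$. Keeping the nodes at which it increases gives a long chain $A_1\subset\dots\subset A_n$. Here $|N(A_i)|\le w+1$, the set $A_i$ carries at most $2^{i+1}$ tokens, and $A_i\setminus A_{i-1}$ carries a token $e_i$.

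For $l>i$, the \emph{state} of $Y=Y_{e_l}$ at $A_i$ records three things:
\begin{itemize}
\item the set $Y\cap N(A_i)$;
\item the partition of $N(A_i)\setminus Y$ given by the trees of $N[A_i]-Y$;
\item for each part, the color of the tokens that its tree carries in $A_i$, if any.
\end{itemize}
The number of states at $A_i$ is at most some $g(i)$ depending only on $i$ and $w$. If two solutions have the same state, exchanging their parts in $A_i$ preserves the feasibility of both. By the choice of weights they therefore agree on $N[A_i]$.

Color each pair $i<l$ by the state of $Y_{e_l}$ at $A_i$. For large $n$ there is a large set of indices on which this color depends only on $i$. Indeed, an infinite sequence has an infinite such subsequence, obtained by repeatedly taking the first remaining index and keeping an infinite color class. The finite statement follows by K\"onig's lemma (cf.~\cite{KM}). Take the last token of this set as $e^*$ and renumber the others. This proves the claim.

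\begin{clm}\label{clm:row}
There are a set $C$ with $|C|\le4w+4$ and a sequence $U_1,\dots,U_N$ that is either a strand with border $C$ or a sequence of components of $H-C$, such that many of the $U_t$ carry a token $e_i$, with the indices $i$ increasing along the sequence.
\end{clm}
Pass to a subsequence in which the sets $N(A_i)$ form a sunflower with core $C_0$. No $e_i$ lies on $C_0$. If many components of $H-C_0$ carry some $e_i$, we are done. Otherwise one component carries many of them. Take a breadth-first search tree of that component, and keep only the paths from the root to these tokens.

A vertex $v$ of this tree has at most $2w+4$ children. To see this, choose one path from $v$ through each child to a token $e_i$. Let $a$ be least with $v\in A_a$, or one more than the last index if there is none. Paths to tokens with $i>a$ meet $N(A_a)$ in distinct vertices. Since $v\notin C_0$, there is an $a'\in\{a-1,a-2\}$ with $v\notin N[A_{a'}]$. Paths to tokens with $i\le a'$ meet $N(A_{a'})$ in distinct vertices. At most two indices remain.

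Consequently some path $P$ from the root has many vertices at which disjoint, possibly trivial, paths to tokens $e_i$ start. Call these paths \emph{teeth} and mark their first vertices. The path $P$ is induced, so Lemma~\ref{lem:strand} gives a strand in which many teeth start. At most $4w+4$ teeth meet its border, and the others stay inside it. A tooth that starts in a class and ends in $U_t$ meets $L_t$, so at most $w+1$ of them end in any one unit. Hence many units carry some $e_i$. Apply the Erd\H{o}s--Szekeres theorem and reverse the strand if necessary. This proves the claim.

\smallskip\noindent\emph{The solution $Y^*$ is regular almost everywhere.}
In the component case put $L_t=\emptyset$ and $K_t=U_t$. Let $U=\bigcup_tU_t$ and $n_t=|L_t\setminus Y^*|$. A \emph{link} is an edge between $U\setminus Y^*$ and $C\setminus Y^*$. Call $U_t$ \emph{exceptional} if one of the following holds:
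\begin{enumerate}
\item $|Y^*\cap K_t|>\fvs(K_t)$;
\item we are in the strand case, and $t=N$ or $n_t+n_{t+1}\ne2$;
\item $U_t$ carries $e^*$;
\item $U_t$ contains an end of a link whose tree in $U-Y^*$ has at least two links.
\end{enumerate}
Only boundedly many units are exceptional. For the last condition this is Proposition~\ref{prop:forest}. For the first two, replace $Y^*\cap U$ by $C$, a minimum feedback vertex set of each $K_t$, and all but one vertex of each nonempty class. The result is a feedback vertex set of $H$. In the strand case this gives
\[
\sum_t\bigl(|Y^*\cap K_t|-\fvs(K_t)\bigr)+\sum_t(1-n_t)\le c+|C|,
\]
and in the component case the same holds without the second sum. As $L_t\cup L_{t+1}$ is a clique, $n_t+n_{t+1}\le2$. The second sum is at least $\frac12\sum_{t<N}(2-n_t-n_{t+1})-1$, so the bound follows.

Fix an interval of non-exceptional units that carries many of the tokens from Claim~\ref{clm:row}. In the strand case, the numbers $n_t$ on this interval either alternate between $0$ and $2$ or all equal $1$. In the latter situation one tree $T_0$ of $U-Y^*$ meets all classes of the interval. It has at most one link there, and by shortening the interval we may assume it has none. Every other tree of $U-Y^*$ that meets the interval lies in a single unit and has at most one link.

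The \emph{type} of a subinterval $V$ records:
\begin{itemize}
\item the set $N(V)\cap C$;
\item the vertices of $C$ that have a link to a tree of $V-Y^*$ carrying a token;
\item whether $T_0\cap V$ carries a token, if $T_0$ exists.
\end{itemize}
There are boundedly many types. So we can find \emph{blocks} $V_1,\dots,V_{w+3}$ of the same type, each carrying a token from Claim~\ref{clm:row}. In the component case they are single components. In the strand case they are consecutive subintervals of even length, obtained by applying Ramsey's theorem to pairs of cut positions of equal parity.

Let $e_i$ be such a token on $V_{w+3}$, and put $Y=Y_{e_i}$. Each of $V_1,\dots,V_{w+2}$ is connected and meets $A_{i-1}$. At most $w+1$ of them meet $N(A_{i-1})$, so some $V_a$ lies inside $A_{i-1}$. Thus $Y$ and $Y^*$ agree on $N[V_a]$, which includes every vertex of $C$ adjacent to any block.

\smallskip\noindent\emph{Splicing.}
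Let $R=V_{w+3}$ in the component case and $R=V_{a+1}\cup\dots\cup V_{w+3}$ in the strand case. Put
\[
Y'=(Y\setminus R)\cup(Y^*\cap R).
\]
In the strand case, let $U_s$ be the first unit of $V_a$ and $U_t$ the last unit of $R$, and ignore for now the edges between $L_t$ and $L_{t+1}$.

Let $F=H-Y-R$. No tree of $F$ carries two colors, because $e_i$ lies on $R$. No tree of $R-Y^*$ carries two colors, because $e^*$ does not lie on $R$. The graph $H-Y'$ arises from $F$ by adding the trees of $R-Y^*$, each attached by at most one edge. That edge is either a link or the edge from $T_0\cap R$ into $V_a$.

Suppose an attached tree carries a token. Since the blocks have the same type, the vertex it is attached to is already connected in $F$ to a token on $V_a$, by a path that also avoids $Y^*$. Both tokens lie in one tree of $H-Y^*$, so they have the same color. Hence we obtain a forest in which no tree carries two colors. In the component case, $|Y^*\cap R|=\fvs(R)$ gives $|Y'|\le|Y|$, and we are done.

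It remains to restore the ignored edges in the strand case. Let $n'_u=|L_u\setminus Y|$. Group $s,\dots,t$ into consecutive pairs $(u,u+1)$, and let $\delta$ be the sum of the nonnegative numbers $2-n'_u-n'_{u+1}$ over these pairs. As $Y^*$ is optimal on each $K_u$ and keeps two class vertices per pair, $|Y'|\le|Y|-\delta$. For each pair we have
\[
n'_{u+2}\le 2-n'_{u+1}=n'_u+(2-n'_u-n'_{u+1}).
\]
Since $n'_s=n_s$, this gives $n'_{t+1}\le n_s+\delta$. Also $n_t=2-n_s$.

If $\min(n_t,n'_{t+1})\le\delta$, add the remaining vertices of the corresponding class to $Y'$. This removes the ignored edges and keeps $|Y'|\le|Y|$.

Otherwise the relations above force $n_s=1$, $\delta=0$ and $n'_{t+1}=1$, and then $n'_u=1$ for all $s\le u\le t+1$. So $H-Y$ has a path through $R$ from $V_a$ to $L_{t+1}$. The ends of this path lie in different trees of $F$ but in the same tree of $H-Y$. The single ignored edge therefore joins two different trees whose colors do not conflict.

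In both cases $Y'$ is $B$-feasible and $|Y'|\le\fvs(H)+j$. \qed
\end{proof}

\subsection{Kernelization algorithm}\label{sec:kernel}

Fix $w$ and $r$. Throughout this section, $H=G-X$ has treewidth at most $w$ and no necklace of length $r$, and $k=|X|$. If $k=0$ the instance can be solved directly, so let $k\ge1$. The kernel uses a single reduction rule.

\begin{lemma}\label{lem:rule}
There is a constant $\gamma$ such that, if more than $\gamma k^\gamma$ edges join $X$ to $H$, one can find in polynomial time such an edge $e$ with $\fvs(G-e)=\fvs(G)$.
\end{lemma}

\begin{theorem}\label{thm:kernel}
Let $\G$ be a hereditary family of bounded treewidth that does not contain arbitrarily long necklaces. Then \FVS{} has a polynomial kernel in the size of a $\G$-modulator.
\end{theorem}
\begin{proof}
Delete edges using Lemma~\ref{lem:rule} as long as possible. This does not change $H$. Afterwards the set $A_0$ of vertices of $H$ with a neighbor in $X$ has size $k^{\bigO(1)}$. Apply Proposition~\ref{prop:tw}.1 to $A_0$. Each resulting piece $Z$ has a neighborhood $S$ in $G$ of size at most $2w+2$.

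For $S_0\subseteq S$ and a partition $\pi$ of $S_0$, consider the graph on $Z\cup S_0$ formed by the edges with an end in $Z$. Compute the least number of deletions from $Z$ that turn it into a forest whose trees partition $S_0$ as $\pi$, and subtract $\fvs(Z)$. Replace values above $|S|$ by $\infty$; an optimal solution never uses them, since deleting $S$ is cheaper. This table and $G-Z$ determine $\fvs(G)-\fvs(Z)$.

There are finitely many tables, so we can fix one representative piece for each table that occurs. Replace every piece by its representative and adjust $\ell$ by the difference of their feedback vertex numbers. The resulting graph has $k^{\bigO(1)}$ vertices. We output it with its whole vertex set as the modulator, or output a trivial instance if the new $\ell$ is negative or exceeds the number of vertices. \qed
\end{proof}

It remains to prove Lemma~\ref{lem:rule}. Let $b$ be the constant of Lemma~\ref{lem:main} for $c=4w+4$. For $X_0\subseteq X$ and $Z\subseteq V(H)$, let $B(X_0,Z)$ be the rainbow load on $Z$ with one token for each edge between $X_0$ and $Z$, placed at its end in $Z$. Write $\ex(Z,X_0)$ for its excess. Call $X_0$ \emph{admissible} if $\ex(H,X_0)\le3k+1$. Subsets of admissible sets are admissible.

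We first cut $H$ into pieces on which admissible sets have little effect.

\begin{lemma}\label{lem:pieces}
One can compute in polynomial time a set $A\subseteq V(H)$ of size $k^{\bigO(1)}$ and a partition of $V(H)\setminus A$ into $k^{\bigO(1)}$ pieces $Z$, such that $|N_H(Z)|\le2w+2$ and $\ex(Z,X_0)\le2w+2$ for every admissible $X_0$.
\end{lemma}
\begin{proof}
For each admissible $X^*$ with $|X^*|\le b$, compute a minimum $B(X^*,H)$-feasible set $Y$. We find $D\subseteq Y$ with $|D|\le b(3k+1)$ such that $Y\setminus D$ is a minimum feedback vertex set of $H-D$.

Start with $D=\emptyset$. If $Y\setminus D$ is not minimum, put two tokens of different colors on each of its vertices. This load on $H-D$ has positive excess. By Lemma~\ref{lem:main}, some set of at most $b$ vertices of $Y\setminus D$ is contained in no minimum feedback vertex set of $H-D$. Find such a set by exhaustive search and add it to $D$. This decreases $|Y\setminus D|-\fvs(H-D)$, so there are at most $3k+1$ steps.

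Apply Proposition~\ref{prop:tw}.1 to the union of all the sets $D$, and let $Z$ be a piece. For each $X^*$ as above, $|Y\cap Z|\le\fvs(Z)+|N_H(Z)|$. Otherwise we could improve $Y\setminus D$ by using $N_H(Z)\setminus D$ and an optimal solution on $Z$. Hence $\ex(Z,X^*)\le2w+2$.

If an admissible $X_0$ had $\ex(Z,X_0)>2w+2$, then by Lemma~\ref{lem:main} so would a subset $X^*\subseteq X_0$ of size at most $b$. We have just excluded this. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:rule}]
Apply Lemma~\ref{lem:pieces}. At most $k|A|$ edges join $X$ to $A$. It therefore suffices to mark, for a piece $Z$, a set of $\bigO(k^{2b})$ edges between $X$ and $Z$ such that any one unmarked edge between $X$ and $Z$ can be deleted. Let $S=N_H(Z)$ and $q=2k+2w+2$.

\smallskip\noindent\emph{Marking.}
A \emph{kind} is a triple $(S_0,j,X^*)$ with $S_0\subseteq S$, $0\le j\le4w+4$, $X^*\subseteq X$ and $|X^*|\le b$. Regard each vertex of $S_0$ as a token placed on itself, and each edge between $X$ and $Z$ as a token placed on its end in $Z$. A \emph{certificate} of this kind is a set $W$ of at most $b$ edges between $X^*$ and $Z$, together with a partition of $W\cup S_0$ into color classes, such that the resulting load on $H[Z\cup S_0]$ has excess greater than $j$. All certificates can be listed in polynomial time.

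Treat each kind separately. Suppose that the edge sets of $q+2$ certificates form a sunflower with core $W_0$, and that their partitions agree on $W_0\cup S_0$. Then discard one of them. Each edge set has boundedly many partitions, so by the sunflower lemma we can continue until $\bigO(k^b)$ certificates of this kind remain. Mark all edges of the remaining certificates of all kinds.

\smallskip\noindent\emph{A load describing a solution.}
Let $e$ be an unmarked edge between $X$ and $Z$, and let $Y$ be a minimum feedback vertex set of $G-e$. Put $X_0=X\setminus Y$, $S_0=S\setminus Y$ and $H'=H[Z\cup S_0]$. We may assume that $e$ has an end in $X_0$, as otherwise $Y$ is a feedback vertex set of $G$.

The set $X_0$ is admissible. Indeed, $|Y|\le\fvs(H)+k$. By Proposition~\ref{prop:forest}, the trees of $H-Y$ with two or more edges to $X_0$ in $G-e$ have at most $2k$ such edges. Adding to $Y\cap V(H)$ the ends in $H$ of these edges and of $e$ gives a $B(X_0,H)$-feasible set.

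Replacing $Y\cap Z$ by $S$ and a minimum $B(X_0,Z)$-feasible set yields a feedback vertex set. So Lemma~\ref{lem:pieces} and the optimality of $Y$ show that
\[
j=|Y\cap Z|-\fvs(H')\quad\text{satisfies}\quad 0\le j\le4w+4.
\]

Let $B$ be the load on $H'$ whose tokens are the vertices of $S_0$ and the edges between $X_0$ and $Z$. The token $e$ and the tokens on $Y$ each receive a color of their own. Every other token is colored by the tree of $H'-Y$ that carries it. Then $Y\cap Z$ is $(B-e)$-feasible, so $\ex(H',B-e)\le j$. Moreover, at most $q$ edge tokens share their color with another token. At most $2k$ share it with an edge token, by Proposition~\ref{prop:forest}, and at most $|S|$ further ones share it with a vertex of $S_0$.

\begin{clm}
$\ex(H',B)\le j$.
\end{clm}
Say that a certificate of kind $(S_0,j,X^*)$ \emph{applies} if $X^*\subseteq X_0$ and any two of its tokens with the same color in $B$ lie in the same class of its partition. In that case its tokens, colored as in $B$, also have excess greater than $j$.

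If the claim fails, some certificate applies by Lemma~\ref{lem:main}. Suppose that an applying certificate is discarded. One of the other $q+1$ certificates in its sunflower has a petal in which no token shares its color in $B$. Since the partitions agree on $W_0\cup S_0$, that certificate applies too. Hence a remaining certificate applies. It does not contain the unmarked edge $e$, so $\ex(H',B-e)>j$. This contradiction proves the claim.

\smallskip\noindent\emph{Repairing the solution.}
Let $Y'$ be a $B$-feasible set in $H'$ with $|Y'|\le|Y\cap Z|$. We show that $(Y\setminus Z)\cup Y'$ is a feedback vertex set of $G$.

Suppose a cycle avoids this set. It is not contained in $H'$. Consider its maximal subpaths in $H'$, except those consisting of a single vertex of $S_0$. Each end of such a subpath is either a vertex of $S_0$ or is followed by an edge between $Z$ and $X_0$. So the subpath joins two distinct tokens, which have the same color because $Y'$ is feasible. Thus neither token is $e$, and their positions are joined by a path in $H'-Y$.

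Substituting these paths gives a closed walk in the forest $G-e-Y$. It uses each edge of the cycle outside $H'$ exactly once. This is impossible, since a closed walk in a forest uses every edge an even number of times. Therefore $\fvs(G)\le|Y|=\fvs(G-e)$, and the reverse inequality is trivial. \qed
\end{proof}

\section{Kernelization lower bounds}\label{sec:lower}

All our lower bounds come from large inclusion-minimal blocking sets.

\subsection{Lower bound reduction}

Dell and van Melkebeek~\cite[Theorem 2]{DvM} proved the following for $d\ge2$ and $\varepsilon>0$. Unless $\NP\subseteq\coNPpoly$, \textsc{Vertex Cover} in $d$-uniform hypergraphs on $n$ vertices cannot be reduced in polynomial time to instances of any problem of size $\bigO(n^{d-\varepsilon})$. The next lemma adapts the reductions of~\cite{HKP,GGH} to our blocking sets.

\begin{lemma}\label{lem:lower}
Let $H$ have a minimal blocking set with $d\ge2$ tokens, and let $\G$ contain the disjoint union of any number of copies of $H$. Then \FVS{} has no kernel of size $\bigO(|X|^{d-\varepsilon})$ in the size of a $\G$-modulator $X$, unless $\NP\subseteq\coNPpoly$.
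\end{lemma}
\begin{proof}
Take a $d$-uniform hypergraph on a set $X$ of $n$ vertices and a budget $\kappa<n$. Make $X$ an independent set. For each hyperedge add $2n$ copies of $H$. In each copy, join the position of the $i$th token to the $i$th vertex of the hyperedge. Let $\ell$ be $\kappa$ plus $\fvs(H)$ times the number of copies. Then $X$ is a $\G$-modulator.

Suppose a vertex cover of size at most $\kappa$ exists, and delete it. Each copy loses at least one of its edges to $X$. By minimality of the blocking set, we can delete $\fvs(H)$ vertices from the copy so that what remains is a forest in which each tree has at most one edge to $X$. The remaining graph is a forest.

Conversely, let $Y$ be a feedback vertex set of size at most $\ell$. Then $|Y\cap X|\le\kappa$. Suppose a hyperedge avoids $Y$. Each of its copies either contains more than $\fvs(H)$ vertices of $Y$ or still connects two vertices of the hyperedge. Fewer than $n$ copies do the latter, as $Y$ leaves a forest. So more than $n$ copies do the former, and $|Y|>\ell$. Hence $Y\cap X$ is a vertex cover. \qed
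\end{proof}

\begin{lemma}\label{lem:blocking}
For $r\ge3$, the graph $K_r$ and every necklace of length $r$ have a minimal blocking set with at least $r$ tokens.
\end{lemma}
\begin{proof}
A minimum feedback vertex set of $K_r$ keeps two arbitrary vertices. So one token on each vertex is a minimal blocking set.

In a necklace with path $P$, a minimum feedback vertex set has exactly one vertex in each bead. Choose a vertex $x_i\notin P$ on the $i$th bead. Put two tokens on each $x_i$ and one on each end of $P$, all of distinct colors. A feasible set of size $r$ would consist of the vertices $x_i$ and leave $P$ intact. So this is a blocking set.

If both tokens on $x_i$ are omitted, delete all $x_l$ with $l\ne i$ and the first vertex of $P$ on the $i$th bead. This set is feasible. Hence every minimal blocking subset has a token on each $x_i$. \qed
\end{proof}

\subsection{A family with no long necklaces and no polynomial kernel}\label{sec:example}

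A \emph{chain of diamonds} is a sequence of vertices, called \emph{joints}, with a \emph{pair} of adjacent vertices between every two consecutive joints. Both vertices of a pair are adjacent to these two joints.

\begin{proof}[of Theorem~\ref{thm:sharp}]
Let $\rho_0$ be the empty word and $\rho_i=\rho_{i-1}\,i\,\rho_{i-1}$. Define
\[
\omega_j=j\;\rho_{j-1}\;j\;\rho_{j-1}\;(j+1).
\]
Every occurrence of a letter $a\le j$ in $\omega_j$ is followed by $\rho_{a-1}$ and, unless it is the first letter, preceded by $\rho_{a-1}$. So between occurrences of $a$ and $a'$, every letter smaller than $\min(a,a')$ occurs.

The graph $\Gamma_s$ has \emph{hubs} $z_1,\dots,z_{s+1}$ and chains of diamonds $\sigma_1,\dots,\sigma_s$. The joints of $\sigma_j$ are labeled by the letters of $\omega_j$ in order, and a joint with label $a$ is adjacent to $z_a$. Let $\G$ consist of all disjoint unions of induced subgraphs of the graphs $\Gamma_s$.

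\smallskip\noindent\emph{Excluded graphs.}
Clearly $\Gamma_s$ has no $K_4$. A vertex of a pair does not have three pairwise nonadjacent neighbors, and the hubs and joints induce a forest. So there is no $K_{3,3}$.

Let $\Lambda$ be an induced necklace with path $P$; its maximum degree is at most four. If $\Lambda$ contains hubs, let $z_a$ be the one of least index. Every path between two other hubs of $\Lambda$ passes through a joint with label $a$. So each of the at most $12$ components of $\Lambda-N[z_a]$ has at most one hub, and $\Lambda$ has at most $13$ hubs.

A bead without a hub is a triangle formed by a pair and a joint $x$. The other joint of that pair is not in $\Lambda$. Unless this bead contains an end of $P$, both neighbors of $x$ on $P$ lie outside the bead. They are nonadjacent, so one of them is a hub. Thus $\Lambda$ has at most $13+2+26=41$ beads.

\smallskip\noindent\emph{Optimal solutions.}
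Let $\sigma_j$ have $d_j$ pairs. A feedback vertex set of $\sigma_j$ can avoid a pair only if it contains both adjacent joints. So it has at least $d_j+1$ vertices if it contains a joint, and at least $d_j$ otherwise. A solution with exactly $d_j$ vertices leaves a path through all joints, and this path forms a cycle with $z_j$. Hence every feedback vertex set of $\Gamma_s$ has at least $d_j+1$ vertices in $\sigma_j\cup\{z_j\}$, for each $j\le s$.

For $1\le i\le s$, let $Y_i$ consist of $z_1,\dots,z_i$, one vertex from each pair of $\sigma_1,\dots,\sigma_i$, and all joints of $\sigma_{i+1},\dots,\sigma_s$. Then $\Gamma_s-Y_i$ is a forest. Its only edge at a hub joins $z_{i+1}$ to the last joint of $\sigma_i$. So all the bounds above are attained simultaneously, and no minimum solution contains $z_{s+1}$.

\smallskip\noindent\emph{A large minimal blocking set.}
Form a rainbow load with two tokens on $z_1$, one on every other hub, and one on the last joint of each $\sigma_j$. A feasible minimum feedback vertex set would contain $z_1$ but not $z_{s+1}$. So for some $j$ it would contain $z_j$ but not $z_{j+1}$. It then has only $d_j$ vertices in $\sigma_j$ and keeps the last joint, which is adjacent to $z_{j+1}$. Thus two tokens are connected, and the load is a blocking set.

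If the token on $\sigma_i$ is omitted, $Y_i$ is feasible. So every minimal blocking subset has at least $s$ tokens. Lemma~\ref{lem:lower}, applied for all $s$, rules out a polynomial kernel. \qed
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}

\begin{proof}[of Theorem~\ref{thm:main}]
If $\G$ contains arbitrarily large cliques or arbitrarily long necklaces, Lemmas~\ref{lem:lower} and~\ref{lem:blocking} rule out a polynomial kernel. This direction does not use the hypothesis on constellations.

Otherwise $\G$ has bounded treewidth by Lemma~\ref{lem:tw}, and Theorem~\ref{thm:kernel} gives a polynomial kernel. This direction uses neither closure under disjoint union nor the complexity assumption. \qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor:main}]
A large constellation has a subdivision of a large clique as a subgraph, obtained by using one path for each edge. It therefore also has a long necklace as a subgraph. Contracting the paths of a $t$-constellation gives $K_{t,t}$, which contracts to $K_t$. So in case~4 the family contains no large constellations. In cases 1--3, a family with arbitrarily large constellations also contains arbitrarily long necklaces or arbitrarily large cliques. The proof of Theorem~\ref{thm:main} now applies, except that the lower bound in case~1 needs disjoint copies.

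In case~1, large cliques yield long necklaces, so suppose that $\G$ contains arbitrarily long necklaces. In a long necklace, many beads meet the path in a single vertex, or many meet it in several vertices. Keep beads of one sort only, trim the path, and suppress vertices of degree two. This gives arbitrarily long necklaces of one periodic shape, in which all beads are triangles and consecutive beads are joined by an edge. These contain any number of disjoint copies of a fixed necklace of any given length. Lemmas~\ref{lem:lower} and~\ref{lem:blocking} apply. \qed
\end{proof}

\section{Conclusion and discussion}\label{sec:discussion}

For hereditary, union-closed families without large constellations, cliques and induced necklaces are the only obstructions to a polynomial kernel for \FVS. Bounded elimination distance to a forest is the form this criterion takes on minor-closed families. By Lemmas~\ref{lem:main}, \ref{lem:tw} and~\ref{lem:blocking}, the criterion is also equivalent to $\G$ having bounded minimal blocking sets. For \FVS, this extends the blocking-set characterization of~\cite{GGH} beyond minor-closed families.

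Among hereditary, union-closed families, the only ones our results leave unclassified contain arbitrarily large constellations but neither large cliques nor long necklaces. Theorem~\ref{thm:sharp} shows that new obstructions appear there. Our example still has unbounded minimal blocking sets. Does every hereditary family with bounded minimal blocking sets admit a polynomial kernel? A positive answer, together with Lemma~\ref{lem:lower}, would complete the dichotomy.

The degree of our kernel comes from Ramsey-type arguments and is very large. It would be interesting to bring it close to the lower bound of Lemma~\ref{lem:lower}. Finally, one may ask whether the dichotomies of~\cite{BBS} for other minor-hitting problems extend to families closed under subgraphs.

\end{document}
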